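\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[sort]{cite}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PP}{\mathsf P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sm}{\setminus}

\title{Tight Space Bounds for Matching Size in Bounded Arboricity\\
Dynamic Graph Streams with Two or More Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-.5in}
\begin{abstract}
We determine, up to polylogarithmic factors, the space needed to approximate the maximum matching size of a bounded arboricity graph in an insert-delete stream, for every constant number of passes greater than one. For constant arboricity $\alpha$ and any constant approximation factor larger than $\alpha+2$, the answer is $\widetilde\Theta(n^{1/2})$ for two passes and $\widetilde\Theta(n^{1/3})$ for three or more. The best previous algorithms used $\Ot(n^{3/5})$ and $\Ot(n^{1/2})$ space respectively. The lower bounds hold for every constant approximation factor and for arbitrary streaming algorithms, even if the final graph is a forest and no edge is inserted twice. We also show that $\Ot(n^{1/3})$ space suffices for a $(1+\varepsilon)$-approximation in a constant number of passes.
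\end{abstract}

\section{Introduction}
Matching is a standard test case for the power of passes and the cost of deletions in graph streams. For constructing an approximate matching in near-linear space, two of the main questions now have sharp answers: greedy is the best one-pass algorithm for insertion-only streams~\cite{AJX26}, and a constant factor takes $\Theta(\log\log n)$ passes in dynamic streams~\cite{ABKNS}.

Less is known about estimating the maximum matching size $\mu$ in $o(n)$ space. Much of the work on this problem concerns graphs of arboricity at most $\alpha$, i.e., unions of $\alpha$ forests~\cite{EHLMO,CCEHMMV,MV16,CJMM,AKL,MV18,BGMMSVZ,KMST,McG26}. Without deletions, one pass and polylogarithmic space give a $(1+\varepsilon)(\alpha+2)$-approximation~\cite{MV18}. With deletions, the known algorithms use at least $\sqrt n$ space, even those that take several passes. This leaves two questions. Can extra passes remove the polynomial cost of deletions? If not, what is the right polynomial?

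\paragraph{Our Results.} We answer both questions. The upper bounds are as follows.

\begin{theorem}\label{thm:upper}
For $\varepsilon\in(0,1)$, a value $M_{\rm est}$ that satisfies
\[
 \mu\le M_{\rm est}\le(1+\varepsilon)(\alpha+2)\mu
\]
with high probability can be computed from an insert-delete stream in two passes and $\Ot(\varepsilon^{-2}\alpha^2n^{1/2})$ space, or in three passes and $\Ot(\varepsilon^{-2}\alpha^2n^{1/3})$ space.
\end{theorem}

Our main result is that both exponents are optimal and that further passes do not lower the second one. Call a stream \emph{plain} if it inserts a set of distinct edges and then deletes a subset of them. A \emph{$c$-approximation} returns a value in $[\mu,c\mu]$ with probability at least $2/3$.

\begin{theorem}\label{thm:lower}
Let $c\ge1$. Consider a randomized algorithm that is a $c$-approximation on all plain streams whose final graph is a disjoint union of stars.
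\begin{enumerate}
\item[(a)] If it takes $p$ passes, it uses $\Omega\bigl(n^{1/3}/(p\,c^5)\bigr)$ bits of space.
\item[(b)] If it takes two passes, it uses $\Omega\bigl(n^{1/2}/(c\log n)^{O(1)}\bigr)$ bits of space.
\end{enumerate}
\end{theorem}

Thus deletions force polynomial space on forests even with $n^{o(1)}$ passes and an $n^{o(1)}$ approximation factor. In a union of stars, $\mu$ equals the minimum vertex cover size and half the rank of the adjacency matrix, so the same lower bounds apply to these quantities. Finally, given enough passes, the exponent $1/3$ is correct for \emph{every} constant approximation factor greater than one.

\begin{theorem}\label{thm:scheme}
For fixed $\alpha$ and $\varepsilon>0$, a value in $[\mu,(1+\varepsilon)\mu]$ can be computed with high probability from an insert-delete stream in $O(1)$ passes and $\Ot(n^{1/3})$ space.
\end{theorem}

\paragraph{Previous Work.}
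The closest work is by Konrad, McGregor, Sengupta, and Than~\cite{KMST}. They obtained the approximation factor of Theorem~\ref{thm:upper} in two passes and $\Ot(\varepsilon^{-2}\alpha^2n^{3/5})$ space, or three passes and $\Ot(\varepsilon^{-2}\alpha^2n^{1/2})$ space. They also gave a multi-pass $(1+\varepsilon)$-approximation whose space is at least linear in an upper bound on $\mu$. For one pass, McGregor~\cite{McG26} recently reduced the space from $\Ot_{\alpha,\varepsilon}(n^{4/5})$~\cite{CCEHMMV,BGMMSVZ} to $\Ot_{\alpha,\varepsilon}(n^{2/3})$. We do not determine the one-pass exponent.

Assadi, Khanna, and Li~\cite{AKL} showed that a one-pass $c$-approximation needs $\Omega(\sqrt n/c^{5/2})$ bits on graphs of arboricity $O(c)$. The multi-pass lower bounds of~\cite{AKSY,AN21} hold for sparse graphs, but only for approximation factors that approach one as the number of passes grows. They apply to insertion-only streams, so they cannot extend to factors above $\alpha+2$. We know of no earlier polynomial lower bound for such factors with more than one pass.

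\paragraph{Notation and Assumptions.}
The stream is fixed in advance and is the same in every pass. Its final graph $G$ is simple and has $n$ nodes, $m$ edges, degrees $d_v$, and arboricity at most a known integer $\alpha$. Our algorithms assume nothing about intermediate graphs, and we take $m>0$ since $m$ can be counted exactly. The notation $\Ot$ and $\widetilde\Theta$ hides factors polylogarithmic in $n$. High probability means $1-n^{-C}$ for any desired constant $C$. Information is measured in bits.

\section{Technical Overview}

\subsection{An Edge Statistic}
Our algorithms estimate the total weight $W$ of the edges of $G$, where
\[
 w_{uv}=\frac{D}{\max\{d_u,d_v,D\}},\qquad W=\sum_{e}w_e,\qquad D=\alpha+1 .
\]
Every weight is at most $1$, and the weights at any node sum to at most $D$.

\begin{lemma}[McGregor and Vorotnikova~\cite{MV16}]\label{lem:statistic}
If $G$ has arboricity at most $\alpha$, then $\mu\le W\le(\alpha+2)\mu$.
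\end{lemma}

\subsection{Estimation via Edge Sampling}
Suppose $W\approx k$. A uniform sample of about $n/k$ edges is enough to estimate $W$. Alternatively, we can keep each node with probability about $1/\sqrt k$. The induced subgraph retains enough weight to estimate $W$, and it has a vertex cover of size about $\sqrt k$. We can sample its edges according to their weights in one pass and about $k$ space, or in two passes and about $\sqrt k+n^{1/3}$ space. Balancing these costs against $n/k$ gives the following lemma, proved in Section~\ref{sec:samplers}.

\begin{lemma}[Edge Samplers]\label{lem:samplers}
For $k\ge1$ and $\eta\in(0,1)$, a set $\cS$ of edges can be computed in one pass and $\Ot(\eta^{-2}\alpha^2n^{1/2})$ space, or in two passes and $\Ot(\eta^{-2}\alpha^2n^{1/3})$ space, with the following property. Each $e\in\cS$ has a multiplier $\lambda_e$ that can be computed once the degrees of its endpoints are known. If $W\le k$, then for any fixed values $z_e\in[0,w_e]$, with probability at least $9/10$,
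\[
 \Bigl|\sum_{e\in\cS}\lambda_ez_e-\sum_{e\in G}z_e\Bigr|\le\eta k .
\]
\end{lemma}

\subsection{Combining Estimates (Proof of Theorem~\ref{thm:upper})}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\eta=\varepsilon/12$. For each power of two $k\le n^2$, run $O(\log n)$ copies of either sampler in parallel. In one more pass, count the degrees of all sampled endpoints. Let $\widehat W_k$ be the median of the estimates obtained with $z_e=w_e$. With high probability, $|\widehat W_k-W|\le\eta k$ for every $k\ge W$.

Choose the largest $k$ with $\widehat W_k\ge k/3$. The power of two in $[W,2W)$ passes this test, so the chosen $k$ is at least $W$. Therefore $W\ge k/3-\eta k\ge k/4$ and $|\widehat W_k-W|\le4\eta W$. The output $M_{\rm est}=\widehat W_k/(1-4\eta)$ lies in $[W,(1+\varepsilon)W]$, and Lemma~\ref{lem:statistic} completes the proof.
\end{proof}

\subsection{Hiding Edges Behind Stars}
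As in the work of Dark and Konrad~\cite{DK20}, our hard streams insert a dense random graph and then delete almost all of it. Two things survive. The \emph{noise} consists of large stars, so it has many edges but only a small matching. The \emph{special edges} are few, but they determine the answer.

\paragraph{Any Number of Passes.}
A small-space algorithm barely notices one extra bundle of stars. Hence its behavior barely depends on the bits of the dense graph that lie under a random bundle. A Fourier comparison transfers this property from a bundle, which has about $n^{1/3}$ centers, to a random matching of about $n^{2/3}$ edges. We can then plant a matching without being noticed, provided we also plant about as many ``negative'' edges that are deleted but never inserted. This illegal stream is the midpoint of a swap between two legal ones. A sequence of swaps turns a large matching into a small number of stars. The use of such a Poincar\'e-type comparison in an information argument follows Andoni, Jayram, and P\u{a}tra\c{s}cu~\cite{AJP}.

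\paragraph{Two Passes.}
With nearly $\sqrt n$ space, the second pass can find special edges, so a different argument is needed. We show that the first pass learns essentially nothing about them. The second pass therefore cannot be aimed at them, and it sees only a small fraction of the special edges at any one node. We choose two distributions of small stars that look identical from such a fraction, but whose numbers of nonempty stars differ by a large factor.

\section{The Edge Samplers}\label{sec:samplers}

In this section we prove Lemma~\ref{lem:samplers} and Theorem~\ref{thm:scheme}. All sketches have predetermined sizes, so the space bounds hold for every input. For correctness we assume $W\le k$, and hence $\mu\le k$. We use the standard fact that a set of at most $b$ edges can be recovered from a linear sketch of size $\Ot(b)$.

\subsection{Sampling Nodes and Edges}
Let $\Gamma=300D/\eta^2$ and $\gamma=\Gamma/k$. Let $U$ contain each node with probability $\rho$, using four-wise independence. Independently, give each pair of nodes $e$ a uniform rank $\phi(e)\in[0,1)$, using $O(\log n)$-wise independence.\footnote{As usual, ranks and probabilities are rounded to $O(\log n)$ bits.} An edge $e$ is \emph{selected} if $e\subseteq U$ and $\phi(e)<q_e$, where the thresholds $q_e\le 1$ may depend on $U$ but not on $\phi$. Set $\lambda_e=1/(\rho^2q_e)$ for selected edges and $\lambda_e=0$ for all others. We will ensure that
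\begin{equation}\label{eq:rates}
 \rho^2\ge\min\{1,\gamma\}\qquad\mbox{and}\qquad q_e\ge\min\{1,\gamma w_e/\rho^2\}.
\end{equation}

Let $X=\sum_e\lambda_ez_e$. Given $U$ and the thresholds, $X$ has mean $\rho^{-2}\sum_{e\subseteq U}z_e$ and variance
\[
 \rho^{-4}\sum_{e\subseteq U}z_e^2\,\frac{1-q_e}{q_e}\le\frac1{\gamma\rho^2}\sum_{e\subseteq U}w_e .
\]
The right side has expectation $W/\gamma$. The conditional mean is constant if $\rho=1$. Otherwise $\rho^2\ge\gamma$, and the conditional mean has variance at most $W/\rho^2+2DW/\rho$, where the two terms come from equal and adjacent pairs of edges. Hence $\E[X]=\sum_ez_e$ and $\Var(X)\le3DW/\gamma\le\eta^2k^2/100$. By Chebyshev's inequality, $X$ has the required accuracy with probability at least $0.99$. It remains to recover a set $\cS$ that contains every selected edge.

\subsection{Recovering the Sample (Proof of Lemma~\ref{lem:samplers})}

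\paragraph{Large $k$.}
Take $\rho=1$ and $q_e=\min\{1,\gamma\}$. With probability at least $0.99$, at most $100\Gamma\alpha n/k$ edges are selected, and we recover them in one pass. This meets the one-pass space bound when $k\ge n^{1/2}$ and the two-pass bound when $k\ge n^{2/3}$.

In the remaining cases, set $\rho=\min\{1,\sqrt\gamma\}$ and $\beta=\gamma/\rho^2=\max\{1,\gamma\}$. Note that $1\le\rho k\le\sqrt{\Gamma k}$.

\paragraph{One Pass, $k<n^{1/2}$.}
For $\tau=D,2D,4D,\ldots$, say that $uv$ has \emph{class} $\tau$ if $\tau/2<\max\{d_u,d_v,D\}\le\tau$. Give edges of class $\tau$ the threshold $q_\tau=\min\{1,2\beta D/\tau\}$, which satisfies~\eqref{eq:rates}. Let $H_\tau$ consist of all edges of $G[U]$ with rank below $q_\tau$. We can filter the stream for $H_\tau$ without knowing any degrees.

Since $G$ has a vertex cover of size at most $2k$, with probability at least $0.99$ the graph $G[U]$ has one of size at most $\kappa=200\rho k$. With high probability, every node with $d_v\le\tau$ has degree at most $d=O(\beta D+\log n)$ in $H_\tau$.

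We isolate edges by node sampling, in the spirit of~\cite{CCEHMMV}. Using fresh three-wise independent hash functions, keep each node of $H_\tau$ with probability $1/(4\kappa)$ and each edge with probability $a=\min\{1,\kappa/(2d)\}$. An edge survives if it and both its endpoints are kept. Maintain the number of surviving edges and the sum of their identifiers. These reveal the survivor if there is exactly one.

Suppose a selected edge $uv$ of class $\tau$ survives. A cover node other than $u,v$ is kept with probability at most $1/4$. Another edge at $u$ or $v$ survives with probability at most $2da/(4\kappa)\le1/4$. Thus $uv$ is recovered with probability at least $a/(32\kappa^2)$. With high probability, $O((\kappa^2+\kappa d)\log n)$ repetitions for each $\tau$ recover all selected edges. The space is $\Ot(\Gamma k+\Gamma D)=\Ot(\eta^{-2}\alpha^2n^{1/2})$.

\paragraph{Two Passes, $k<n^{2/3}$.}
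We first sketch the degrees, as in~\cite{KMST,McG26}. At most $3\mu$ nodes have degree $4\alpha$ or more~\cite{McG26}. With probability at least $0.99$, at most $b=\lceil300\sqrt\Gamma\,n^{1/3}\rceil$ of them lie in $U$. In that case the degree vector restricted to $U$ has $\ell_2$ norm at most $4\alpha\sqrt n$ once its $b$ largest entries are removed. So in the first pass, CountSketch~\cite{CCF} uses $\Ot(b)$ space and, with high probability, gives estimates $\widetilde d_v$ for all $v\in U$ with error at most $4\alpha\sqrt{n/b}\le\theta:=4\alpha n^{1/3}$. Define
\[
 \widetilde w_{uv}=\frac{D}{\max\{\widetilde d_u-\theta,\ \widetilde d_v-\theta,\ D\}},
 \qquad q_e=\min\{1,\beta\widetilde w_e\}.
\]
When the sketch is accurate, $w_e\le\widetilde w_e\le(1+2\theta/D)w_e\le9n^{1/3}w_e$, so~\eqref{eq:rates} holds. (For the variance calculation, raise the thresholds to satisfy~\eqref{eq:rates} when the sketch is inaccurate.)

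When the sketch is accurate, every selected edge also satisfies $e\subseteq U$ and $\phi(e)<9n^{1/3}\beta w_e$. The expected number of such edges is at most $9n^{1/3}\gamma W\le9\Gamma n^{1/3}$. In the second pass we filter the stream using the stored sketch and recover up to $900\Gamma n^{1/3}$ edges, which suffices with probability at least $0.99$.

In every case the total failure probability is below $1/10$. This proves Lemma~\ref{lem:samplers}.\qed

\subsection{Improving the Approximation (Proof of Theorem~\ref{thm:scheme})}
We use two known results, for a small constant $\delta>0$.
\begin{itemize}
\item There is an integer $\Lambda=O(\alpha/\delta)$, with $\Lambda\ge D$, such that if every node $v$ marks any $\min\{d_v,\Lambda\}$ of its edges, then the graph $H$ of doubly marked edges has $\mu(H)\ge(1-\delta)\mu$~\cite{Sol18}.
\item For some $r=r(\Lambda,\delta)$, an $r$-round randomized distributed algorithm finds, in any graph $H$ of maximum degree at most $\Lambda$, a matching of expected size at least $(1-\delta)\mu(H)$~\cite{NO08,BCGS}.
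\end{itemize}
Let the marks be uniformly random and let $\mathcal M$ be the resulting matching. Then $(1-2\delta)\mu\le\E|\mathcal M|\le\mu$. An edge $e=uv$ lies in $H$ with probability
\[
 a_e=\min\{1,\Lambda/d_u\}\cdot\min\{1,\Lambda/d_v\}\le(\Lambda/D)w_e .
\]
For each edge $e$, imagine $\lceil100/\eta^2\rceil$ runs of this process conditioned on $e\in H$, with all runs for all edges independent. Let $z_e$ be $(D/\Lambda)a_e$ times the fraction of its runs in which $e\in\mathcal M$. Then $z_e\in[0,w_e]$, and $\sum_ez_e$ has mean $(D/\Lambda)\E|\mathcal M|$ and variance at most $\eta^2W/100$.

Find $k\in[W,4W]$ as in Section~\ref{sec:combine}, and run the two-pass sampler. We only need $z_e$ for $e\in\cS$. To simulate a run for $e$, explore the neighborhood of $e$ in $H$ to depth $r+O(1)$. Each level takes $O(1)$ passes, in which the marks of newly reached nodes are drawn by $\ell_0$-sampling~\cite{JST}. A run takes $\Ot(1)$ space.

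With probability at least $4/5$, the value $(\Lambda/D)\sum_{e\in\cS}\lambda_ez_e$ is within $2\eta k\Lambda/D=O(\eta\Lambda\mu)$ of $\E|\mathcal M|$. Take $\delta$ to be a small multiple of $\varepsilon$ and $\eta=\delta/\Lambda$. The median of $O(\log n)$ copies, suitably rescaled, proves the theorem.\qed

\section{Tools for the Lower Bounds}\label{sec:tools}

\paragraph{Layers.}
Our graphs are bipartite. One side has $N$ \emph{rows}, and the other has $L$ disjoint sets of $N$ \emph{columns}. Any remaining nodes are isolated. Let $\cU$ be the set of all row-column pairs. \emph{Layer} $\ell$ consists of the pairs that use the $\ell$-th column set. We identify subsets of $\cU$ with their indicator vectors. For $M\subseteq\cU$, we write $M^\ell$ for its part in layer $\ell$ and $M^{-\ell}$ for the rest.

To \emph{place} a graph at random is to apply independent uniform permutations to the rows and to each column set. Given the positions of some of its components, the others are uniformly placed on the remaining nodes.

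\paragraph{Transcripts.}
We will construct Yes and No distributions on plain streams. Except with probability $1/100$, the final graph is a union of stars, with $\mu>c\mu_0$ in the Yes case and $\mu\le\mu_0$ in the No case, for some threshold $\mu_0$. Given a $c$-approximation with $s_0$ bits of memory, we can fix its random bits so that its output distributions in the two cases have total variation distance at least $1/4$. So we assume the algorithm is deterministic. We extend its transition function arbitrarily to illegal updates.

Each stream is divided into \emph{segments}. A segment inserts, or deletes, a subset of one layer in lexicographic order. A \emph{transcript} lists the memory states at the ends of segments. A given transcript occurs exactly when each segment maps the listed state before it to the listed state after it. Consequently, if groups of segments use independent randomness, then the probability of a transcript is a product with one factor per group, and the groups remain independent given the transcript.

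\paragraph{Hellinger Distance.}
For distributions $\PP,\PP'$, let $h(\PP,\PP')=\|\sqrt{\PP}-\sqrt{\PP'}\|_2$. This metric is at least the total variation distance and does not increase under post-processing, and $h^2$ is jointly convex. We use the following facts from Bar-Yossef et al.~\cite{BJKS}. If $a$ is a fair bit and $\Pi$ has law $\PP_a$ given $a$, then
\begin{equation}\label{eq:info}
 h^2(\PP_0,\PP_1)\le2I(\Pi;a).
\end{equation}
If a family of distributions has the product form $\PP_{x,y}(\pi)=a_x(\pi)b_y(\pi)$, then
\begin{align}
 h(\PP_{x,y},\PP_{x',y'})&=h(\PP_{x',y},\PP_{x,y'})\le h(\PP_{x,y},\PP_{x',y})+h(\PP_{x,y},\PP_{x,y'}),\label{eq:paste}\\
 h^2(\PP_{x,y},\PP_{x,y'})&\le2h^2(\PP_{x,y},\PP_{x',y'}).\label{eq:pyth}
\end{align}
By induction from~\eqref{eq:paste}, if $\PP(M)$ gives $\pi$ probability $\prod_\ell a_\ell(\pi,M^\ell)$, then
\begin{equation}\label{eq:layers}
 h\bigl(\PP(M_1),\PP(M_2)\bigr)\le\sum_{\ell=1}^Lh\bigl(\PP(M_1),\PP(M_1^{-\ell}\cup M_2^\ell)\bigr).
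\end{equation}
Each term on the right involves only one layer of $M_2$, so correlations between the layers of $M_2$ play no role. See~\cite{Jay09,BGMNW} for sharper inequalities of this kind.

\paragraph{Switches.}
Given sets $A_1,\ldots,A_t,B_1,\ldots,B_t\subseteq\cU$, give each an independent fair bit called its \emph{switch}. Let $A$ and $B$ be the unions of the sets $A_j$ and $B_j$, respectively, that are switched on. The next lemma says that one more set goes unnoticed.

\begin{lemma}\label{lem:switch}
Fix a private-coin two-party protocol with $s$-bit transcripts whose inputs are subsets of $\cU$. Let $A_1,\ldots,A_t,B_1,\ldots,B_t,Q$ be exchangeable random subsets of $\cU$. Given these sets, let $\PP_{x,y}$ be the law of the transcript on inputs $(x\cup A,\ y\sm B)$, over the switches and private coins. Then for all fixed $x,y$,
\[
 \E\,h^2(\PP_{x,y},\PP_{x\cup Q,\,y\sm Q})\le8s/t .
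\]
\end{lemma}
\begin{proof}
Treat $Q$ as $A_{t+1}$ and give it a switch. The $t+1$ switches of the first party are independent, so given the sets, their mutual informations with the transcript sum to at most $s$. By exchangeability each is at most $s/(t+1)$ on average. Applying~\eqref{eq:info} to the switch of $Q$ gives $\E\,h^2(\PP_{x,y},\PP_{x\cup Q,y})\le2s/t$. Treating $Q$ as $B_{t+1}$ gives $\E\,h^2(\PP_{x,y},\PP_{x,y\sm Q})\le2s/t$. Now apply~\eqref{eq:paste}.
\end{proof}

Note that $\PP_{x\cup Q,\,y\sm Q}$ does not depend on the coordinates of $x$ or $y$ in $Q$.

\section{The Lower Bound for Any Number of Passes}\label{sec:many}

In this section we prove Theorem~\ref{thm:lower}(a). Set
\[
 L=\lceil21c\rceil,\qquad r=\lfloor(n/(16L))^{1/3}\rfloor,\qquad N=8r^3,\qquad K=r^2,\qquad t=\lfloor r/L\rfloor .
\]
Then $(L+1)N\le n$. We assume $r\ge L$, since otherwise the bound is trivial.

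\subsection{Bundles Dominate Matchings}
A \emph{bundle} consists of $2r$ node-disjoint stars in one layer, each with $r$ leaves. Half are centered at rows and half at columns. A random bundle has only $2r$ centers, but up to a constant factor it is as likely to hit any given set as a random matching of $r^2$ edges.

\begin{lemma}\label{lem:hit}
Let $F$ be the product of a set of rows and a set of columns of one layer, both of size at least $r^2+r$. Let $Q$ be a uniformly random bundle in $F$, and let $R$ be a uniformly random matching in $F$ of a given size at most $r^2$. For every $S\subseteq\cU$,
\[
 \Pr[S\cap R\ne\emptyset]\le16\Pr[S\cap Q\ne\emptyset].
\]
\end{lemma}
\begin{proof}
We may assume $S\subseteq F$. The left side is at most $a=\min\{1,r^2|S|/|F|\}$. Discard elements of $S$, if necessary, so that its density in $F$ lies between $a/(2r^2)$ and $1/r^2$.

Call a row heavy if $S$ has density more than $1/r$ in it. At most a $1/r$ fraction of the rows are heavy. So the part of $S$ in heavy rows has density at most $1/r$ in every column, and the other part has density at most $1/r$ in every row. Let $S'$ be the larger part and let $\delta$ be its density, so that $a/4\le r^2\delta\le1$. By symmetry, assume $S'$ has density at most $1/r$ in every row.

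Let $X$ count the edges of the row-centered stars of $Q$ that lie in $S'$. Then $\E[X]=r^2\delta$. Given that one such edge lies in $S'$, another edge of the same star does so with probability at most $1/r$. An edge of a different star does so with probability at most $2\delta$. Hence $\E[X^2]\le(2+2r^2\delta)\E[X]\le4\E[X]$. By Cauchy--Schwarz, $\Pr[X>0]\ge\E[X]/4\ge a/16$.
\end{proof}

\subsection{The Hard Distribution}
The noise $\cN$ has $2t$ bundles $A_1,\ldots,A_t,B_1,\ldots,B_t$ in each layer. Each layer also has $K$ further edges, numbered $1,\ldots,K$ and colored independently and uniformly from $\{1,2,3\}$. For each $i$, the edges with number $i$ and color $2$, over all layers, share one row. Apart from this, all these edges and bundles are node-disjoint. They use at most $6r^3$ rows and at most $6r^3$ columns. Place the whole graph at random, and let $M_j$ be the set of edges of color $j$.

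Let $x$ be a uniformly random subset of $\cU$. Let $A$ and $B$ be the unions of the switched-on bundles of each kind, over all layers. For a set $M$ of special edges, the stream is:
\begin{enumerate}
\item Insert $x\cup A\cup M$, using one segment per layer.
\item Delete $x\sm(B\cup M)$, using one segment per layer.
\end{enumerate}
The stream is plain. Its final graph contains $M$ and is contained in $M\cup\cN$.

In the Yes case $M=M_1$. This is a matching, and it has at least $LK/4>5cK$ edges with probability at least $0.99$. In the No case $M=M_2$. Then the $K$ shared rows and the $4Ltr\le4K$ noise centers cover all edges, so $\mu\le5K$. In both cases the final graph is a union of stars.

The transcript of all $p$ passes has $s=2pLs_0$ bits. Given $\cN$ and $M$, let $\PP(M)$ be its law over $x$ and the switches. For a set $M^-$ disjoint from $M\cup\cN$, let $\PP(M,M^-)$ be its law when, in addition, the pairs in $M^-$ are deleted but not inserted.

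\subsection{Swapping One Layer}

\begin{lemma}\label{lem:swap}
For every layer $\ell$, we have $\E\,h\bigl(\PP(M_1),\PP(M_1^{-\ell}\cup M_2^\ell)\bigr)=O(\sqrt{s/t})$.
\end{lemma}
\begin{proof}
We show that both laws are close to $\PP(M_1\cup M_2^\ell,\,M_3^\ell)$. Let $(M_0,R^+)$ be either $(M_1,M_2^\ell)$ or $(M_1^{-\ell}\cup M_2^\ell,\,M_1^\ell)$, and let $R^-=M_3^\ell$ and $R=R^+\cup R^-$. It suffices to prove that
\begin{equation}\label{eq:plant}
 \E\,h^2\bigl(\PP(M_0),\,\PP(M_0\cup R^+,R^-)\bigr)=O(s/t).
\end{equation}
Let $F$ be the set of pairs in layer $\ell$ that share no node with $M_0\cup\cN$. Given $M_0$ and $\cN$, the set $R$ is a uniformly random matching in $F$ of size $K-|M_0^\ell|$, and $R^+$ is a uniformly random subset of $R$.

Condition on $M_0$ and on the bundles outside layer $\ell$. Let one party perform the insertions and the other the deletions, with the switches outside layer $\ell$ as private coins. Let $\PP_{x,y}$ be the law of the transcript, given $\cN$, when $x\cup A\cup M_0$ is inserted and $y\sm(B\cup M_0)$ is deleted. Consider the vector-valued function $f(x)=\sqrt{\PP_{x,x}}$ and its Fourier expansion
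\[
 f(x)=\sum_{S\subseteq\cU}\widehat f(S)(-1)^{|S\cap x|}.
\]
For $Q\subseteq\cU$, let $\iota(Q)=\sum_{S:\,S\cap Q\ne\emptyset}\|\widehat f(S)\|_2^2$. By Parseval's identity, $\iota(Q)\le\E_x\|f(x)-g(x)\|_2^2$ for every function $g$ that ignores the coordinates in $Q$.

A uniformly random bundle $Q$ in $F$ is exchangeable with the $2t$ bundles of layer $\ell$. Taking $g(x)=\sqrt{\PP_{x\cup Q,\,x\sm Q}}$ and applying Lemma~\ref{lem:switch} gives $\E[\iota(Q)]\le8s/t$. The function $f$ is determined by $M_0$ and $\cN$, so we may apply Lemma~\ref{lem:hit} to each $S$ and obtain
\[
 \E[\iota(R)]\le128s/t .
\]

Now fix $\cN$ and $R$. Let $x\oplus R$ be $x$ with the coordinates in $R$ flipped, and let $x'$ be $x$ with these coordinates resampled. By~\eqref{eq:pyth} and Parseval's identity,
\[
 \E\,h^2(\PP_{x,x},\PP_{x,x\oplus R})\le2\,\E\|f(x)-f(x\oplus R)\|_2^2\le8\iota(R),
 \qquad
 \E\,h^2(\PP_{x,x},\PP_{x',x'})=2\iota(R).
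\]
Hence $\E\,h^2(\PP_{x',x'},\PP_{x,x\oplus R})\le20\iota(R)$. Identify $R^+$ with the uniformly random subset $x\cap R$. Given this subset, $\PP_{x',x'}$ averages to $\PP(M_0)$ and $\PP_{x,x\oplus R}$ averages to $\PP(M_0\cup R^+,R^-)$. Convexity gives~\eqref{eq:plant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Given $\cN$ and $M$, different layers use independent randomness. So~\eqref{eq:layers} applies, and Lemma~\ref{lem:swap} gives $\E\,h(\PP(M_1),\PP(M_2))=O(L\sqrt{s/t})$. This bounds the total variation distance between the Yes and No transcripts, which is at least $1/4$. Therefore $2pLs_0=s=\Omega(t/L^2)$, and $s_0=\Omega(r/(pL^4))=\Omega(n^{1/3}/(pc^5))$.
\end{proof}

\section{The Lower Bound for Two Passes}\label{sec:two}

In this section we prove Theorem~\ref{thm:lower}(b). We do not optimize logarithmic factors. Set
\[
 g=\lceil61c\rceil,\quad J=\lceil\log_2n\rceil,\quad L=gJ^2,\quad
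 \Delta=\Bigl\lfloor\sqrt{n/(2L^6)}\Bigr\rfloor,\quad N=\Delta^2L^5,\quad t=\Bigl\lfloor\frac\Delta{gL}\Bigr\rfloor .
\]
Then $(L+1)N\le n$. We may assume that $n$, and hence $L$, is large and that $t\ge1$. Let $s=4Ls_0$. We will derive a contradiction from
\begin{equation}\label{eq:small}
 s\le t/L^8 .
\end{equation}
It then follows that $s_0>t/(4L^9)=\Omega(\sqrt n/L^{14})$, as required.

\subsection{The Hard Distribution}
The following lemma is a form of bounded indistinguishability~\cite{BIVW}. Its proof is a variant of \v{S}palek's dual polynomial for OR~\cite{Spa08}.

\begin{lemma}\label{lem:patterns}
There are Yes and No distributions on $\{0,1\}^L$ that agree on every set of at most $J$ coordinates, such that a Yes pattern is never zero and a No pattern is nonzero with probability at most $7/g$.
\end{lemma}
\begin{proof}
Let $X=\{0,1\}\cup\{gi^2:1\le i\le J\}$, and for $a\in X$ let $\omega_a=\prod_{b\in X\sm\{a\}}(a-b)^{-1}$. By Lagrange interpolation, $\sum_a\omega_aq(a)=0$ for every polynomial $q$ of degree at most $J$. So the positive and negative parts of $\omega$ have equal mass, and they normalize to two distributions on $X$ with the same first $J$ moments.

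Use the part that contains $0$ for No and the other part for Yes. Draw $a$ from it and output a uniformly random vector of Hamming weight $a$. The probability of any assignment to at most $J$ coordinates is a polynomial in $a$ of degree at most $J$, so these marginals agree.

The weights $\omega_0$ and $\omega_1$ have opposite signs. Also, $i^2\prod_{j\in[J]\sm\{i\}}|i^2-j^2|=(J+i)!\,(J-i)!/2\ge(J!)^2/2$. Hence $|\omega_{gi^2}/\omega_0|\le2/(gi^2-1)\le4/(gi^2)$, and these ratios sum to at most $7/g$.
\end{proof}

\paragraph{Noise.}
In each layer, the noise $\cN$ has $4t$ stars with $\Delta$ leaves each. There are $t$ row-centered and $t$ column-centered \emph{masking stars}. There are also $2t$ column-centered stars $A_1,\ldots,A_t,B_1,\ldots,B_t$ with switches. All stars in all layers are node-disjoint and are placed at random. Let $Z$ be the union of all masking stars, and define $A$ and $B$ from the switches as before.

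Call a node \emph{free} if $\cN$ does not use it, and call a pair free if both its nodes are free. At least $N/2$ rows, and at least $N/2$ columns of each layer, are free.

\paragraph{Special Pairs.}
There are $\Delta$ independent \emph{slots}. Slot $i$ chooses a uniform free row $v_i$, a uniform free column $u_{i\ell}$ in each layer $\ell$, and a pattern $b_i$ from the Yes or No distribution of Lemma~\ref{lem:patterns}. Let $M=\{(v_i,u_{i\ell}):b_{i\ell}=1\}$.

\paragraph{The Stream.}
Let $x$ and $T$ be independent uniformly random subsets of $\cU$. The set $T$ decides which pairs are inserted late. Write $Y=\cU\sm(T\cup Z)$ and $y=x\cap Y$. The stream has three phases, each with one segment per layer.
\begin{enumerate}
\item \emph{Early insertions:} insert $(x\cup A)\sm T$.
\item \emph{Late insertions:} insert $x\cap T$.
\item \emph{Deletions:} delete the union of $y\sm(B\cup M)$ and $(x\cap T)\sm Z$.
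\end{enumerate}
The stream is plain. Its final graph contains $y\cap M$ and is contained in $M\cup\cN$. With probability $1-O(L\Delta^2/N)$ no two slots share a node, and then the final graph is a union of stars.

In the Yes case each slot then contributes an edge with probability at least $1/4$, independently, so $\mu\ge\Delta/5$ with probability $1-o(1)$. In the No case, with probability $1-o(1)$ at most $8\Delta/g$ slots have a nonzero pattern, because $\Delta/g\ge L$. Adding the $4Lt$ noise centers gives $\mu\le12\Delta/g<\Delta/(5c)$.

\paragraph{The View.}
Let $\pi$ be the $s$-bit transcript of the first pass and of the early insertions of the second pass. Given $\cN,T,y,M$, let $\PP(y,M)$ be the law of $\pi$, and let $\PP_1(y,M)$ be the law of its first-pass part.

Fix $\cN$ and $T$. The early insertions are determined by $y$ and by the private randomness $\zeta$, consisting of $(x\cap Z)\sm T$ and the switches of $A$. The other two phases are determined by $y\sm M$ and by the private randomness $\xi$, consisting of $x\cap T$ and the switches of $B$. The variables $\zeta$ and $\xi$ are independent, and so are their parts in different layers. The product structure of transcripts has three consequences.
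\begin{enumerate}
\item[(P1)] The probability of a transcript under $\PP(y,M)$ or $\PP_1(y,M)$ is a product over layers, whose $\ell$-th factor depends on $(y,M)$ only through $(y^\ell,M^\ell)$.
\item[(P2)] Given $y$ and the first-pass transcript, the law of $\zeta$ does not depend on $M$. So $\PP(y,M)$ is obtained from $\PP_1(y,M)$ by a post-processing that does not depend on $M$.
\item[(P3)] Given $y$, $M$, and $\pi$, the law of $\xi$ depends only on $\pi$ and $y\sm M$. So the rest of the second pass, and the output, can be simulated from the \emph{view} $(\cN,T,\pi,y\sm M)$, in the same way in the Yes and No cases.
\end{enumerate}
By (P3), it suffices to show that the Yes and No views have total variation distance $o(1)$.

\subsection{The First Pass}
We first show that the masking stars hide whether a random free pair is inserted. Let $\sigma$ be the transcript of the two insertion phases of the first pass.

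\begin{lemma}\label{lem:mask}
If $e$ is a uniformly random free pair in layer $\ell$, then
\[
 I\bigl(\sigma;x_e\mid x_{\cU\sm(Z\cup\{e\})},\,\cN,\,T,\,e\bigr)\le3s/t^2 .
\]
\end{lemma}
\begin{proof}
Fix $T$ and all of $\cN$ except the masking stars of layer $\ell$. Then $(x,\sigma)$ is independent of these stars and of $e$. For $S\subseteq\cU$ define
\[
 \Phi(S)=I(\sigma;x_S\mid x_{\cU\sm S}),\qquad \Phi(e\mid S)=\Phi(S\cup\{e\})-\Phi(S).
\]
For $e\notin S$ we have $\Phi(e\mid S)=I(\sigma;x_e\mid x_{\cU\sm(S\cup\{e\})})=1-H(x_e\mid\sigma,x_{\cU\sm(S\cup\{e\})})$. This is nonnegative and nonincreasing in $S$. So $\Phi$ is monotone and submodular, with values in $[0,s]$.

Let $Z_{ij}$ be the union of the first $i$ row-centered and the first $j$ column-centered masking stars of layer $\ell$, and let $\Phi_{i,j}=\E[\Phi(Z_{ij})]$. Fix $0\le i,j<t$. Given $Z_{ij}$ and $e$, attach a star $S_1$ to the row of $e$ and a star $S_2$ to the column of $e$. Each has $\Delta$ random leaves in layer $\ell$ that avoid $e$, $Z_{ij}$, and the fixed stars. Submodularity and monotonicity give
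\[
 \Phi(Z_{ij}\cup S_1\cup\{e\})+\Phi(Z_{ij}\cup S_2\cup\{e\})\ge\Phi(Z_{ij}\cup\{e\})+\Phi(Z_{ij}\cup S_1\cup S_2).
\]
The sets $Z_{ij}\cup S_1$, $Z_{ij}\cup S_2$, and $Z_{ij}\cup S_1\cup S_2$ are distributed as $Z_{i+1,j}$, $Z_{i,j+1}$, and $Z_{i+1,j+1}$. The pair $e$ is exchangeable with the $\Delta$ edges of $S_1$. So submodularity gives $\E[\Phi(e\mid Z_{ij}\cup S_1)]\le(\Phi_{i+1,j}-\Phi_{i,j})/\Delta$, and similarly for $S_2$. Taking expectations and rearranging,
\[
 \E[\Phi(e\mid Z_{ij})]\le\frac{\Phi_{i+1,j}-\Phi_{i,j}}\Delta+\frac{\Phi_{i,j+1}-\Phi_{i,j}}\Delta
 +\bigl(\Phi_{i+1,j}+\Phi_{i,j+1}-\Phi_{i+1,j+1}-\Phi_{i,j}\bigr).
\]
The left side is at least $\E[\Phi(e\mid Z)]$, which is the quantity in the lemma. Sum over all $t^2$ pairs $(i,j)$. The first two terms telescope to at most $ts/\Delta\le s$ each. The last telescopes to $\Phi_{t,0}+\Phi_{0,t}-\Phi_{t,t}\le s$.
\end{proof}

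Next we show that the first pass does not notice whether a random free pair is \emph{deleted}. This step is the reason for the late insertions.

\begin{lemma}\label{lem:onepair}
Let $M_0$ be a random set of free pairs and let $e$ be a uniformly random free pair in layer $\ell$. Suppose that, given $\cN$, they are independent of each other and of $x$, $T$, and the switches. Then
\[
 \E\,h^2\bigl(\PP_1(y,M_0),\PP_1(y,M_0\cup\{e\})\bigr)=O(s/t^2).
\]
\end{lemma}
\begin{proof}
Condition on $\cN$, $M_0$, $e$, $T\sm\{e\}$, and $y\sm\{e\}$. These are independent of the two bits $x_e,T_e$. Write $[i,d]$ for the conditional law of the first-pass transcript when $e$ is inserted at time $i\in\{\text{early},\text{late},\text{never}\}$ and is deleted $d\in\{0,1\}$ times, and all other pairs are treated as in the stream for $M_0$. The two laws in the lemma either coincide or equal $[\text{early},1]$ and $[\text{early},0]$. Consider the chain
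\[
 [\text{early},1]\ \to\ [\text{never},1]\ \to\ [\text{late},1]\ \to\ [\text{never},0]\ \to\ [\text{early},0].
\]

The first, second, and fourth steps change only the insertion of $e$. Condition further on $x$ outside $Z\cup\{e\}$ and on the switches of $B$. This fixes the deletion phase, so the first-pass transcript is a function of $\sigma$. For each value of $T_e$, Lemma~\ref{lem:mask} and~\eqref{eq:info} show that the laws of $\sigma$ for $x_e=0$ and $x_e=1$ have expected squared distance $O(s/t^2)$. By post-processing and convexity, the same bound holds for these three steps.

The third step compares $x_e=1$ with $x_e=0$ in the stream for $M_0$, given $e\in T$. Given $\cN,T,y,M_0$, the bits of $x$ on $T$ are independent, so their mutual informations with the transcript sum to at most $s$. Layer $\ell$ has at least $N^2/4$ free pairs. By~\eqref{eq:info}, the third step has expected squared distance $O(s/N^2)$. The triangle inequality completes the proof.
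\end{proof}

\paragraph{Replacing $M$ by a Decoy.}
Given $\cN$, draw a fresh set $M'$ whose layers are independent, with each layer distributed as the corresponding layer of $M$. By Lemma~\ref{lem:patterns}, the law of $M'$ is the same in the Yes and No cases.

Layer $\ell$ of $M'$ is generated by $\Delta$ independent slots, each contributing either nothing or a uniform free pair. Apply the Efron--Stein inequality to $\sqrt{\PP_1(y,M')}$ as a function of these slots. Its variance is at most the sum, over slots, of the expected squared change when that slot is emptied. By Lemma~\ref{lem:onepair}, this is $O(\Delta s/t^2)$ on average.

Since $M^\ell$ is an independent copy of layer $\ell$ of $M'$, substituting it moves $\PP_1(y,M')$ by expected distance $O(\sqrt{\Delta s}/t)$. By (P1), \eqref{eq:layers}, and (P2),
\begin{equation}\label{eq:decoy}
 \E\,h\bigl(\PP(y,M'),\PP(y,M)\bigr)=O\bigl(L\sqrt{\Delta s}/t\bigr)=O(L^{-2}),
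\end{equation}
where we used $\Delta\le2L^2t$ and~\eqref{eq:small}.

\subsection{The Second Pass}
By~\eqref{eq:decoy}, the view changes by $o(1)$ in total variation if we draw $\pi$ from $\PP(y,M')$ instead of $\PP(y,M)$. We work in this modified experiment from now on, and we add $M'$ to the view. Given $\cN$, the slots of $M$ are now independent of $(T,M',y,\pi)$. They affect the view only through $y\sm M$.

Let $\nu$ be the law of $y$ given $(\cN,T,M',\pi)$. By (P1), it is a product $\nu_1\times\cdots\times\nu_L$ over the layers. For $e\in Y$, let $\theta_e=\sum_z|\nu(z)-\nu(z\oplus e)|$, and let $\theta_e=0$ for $e\notin Y$. For a free row $v$, let $\theta_\ell(v)$ be the average of $\theta_{(v,u)}$ over the free columns $u$ of layer $\ell$. This measures how closely the transcript watches row $v$ in that layer.

\begin{lemma}\label{lem:unwatched}
With probability $1-O(L^{-1/2})$, we have $\theta_\ell(v_i)\le L^{-5/2}$ for all slots $i$ and layers $\ell$.
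\end{lemma}
\begin{proof}
Fix $\ell$. By Markov's inequality and a union bound over the layers, it suffices to show that $\E[\max_i\theta_\ell(v_i)]=O(L^{-4})$. Let $u$ be a uniform free column of layer $\ell$, and let $Q$ be the star $\{(v_i,u):1\le i\le\Delta\}$. Then
\[
 \E\bigl[\max_i\theta_\ell(v_i)\bigr]\le\E\bigl[\max_{e\in Q}\theta_e\bigr].
\]
Given $\cN$ and $M'$, except with probability $O(L\Delta^2/N)=O(L^{-4})$, the rows $v_i$ are distinct and $Q$ shares no node with $M'$. Since $\theta_e\le2$, at an additive cost of $O(L^{-4})$ we may take $Q$ to be a uniformly random column-centered star in layer $\ell$ with $\Delta$ leaves that shares no node with $\cN\cup M'$.

Condition on $M'$, $T$, $Z$, the stars of the other layers, and $x$ on $T\cup Z$. By symmetry, $Q$ is exchangeable with the $2t$ stars of layer $\ell$ that have switches, and $y$ is independent of all these stars. Let one party perform the early insertions and let the other perform the remaining two phases. Each party reads its input only on $Y$, since the updates outside $Y$ are fixed. The switches outside layer $\ell$ are private coins.

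Apply Lemma~\ref{lem:switch} with both base inputs equal to $y$, and then average over $x$ on $T\cup Z$. We obtain laws $\PP_Q(y)$ that ignore the coordinates of $y$ in $Q$ and satisfy
\[
 \E\,\|\PP(y,M')-\PP_Q(y)\|_1\le2\sqrt{8s/t}=O(L^{-4}).
\]
Given $\cN,T,M',Q$, Bayes' rule shows that for every transcript $\pi$ and every $e\in Q\cap Y$,
\[
 \Pr[\pi]\,\theta_e=\E_y\bigl|\PP(y,M')(\pi)-\PP(y\oplus e,M')(\pi)\bigr|\le2\,\E_y\bigl|\PP(y,M')(\pi)-\PP_Q(y)(\pi)\bigr|,
\]
where $y$ is uniform. The right side does not depend on $e$. Take the maximum over $e$ and sum over $\pi$.
\end{proof}

The next lemma turns this into a statement about removing a special pair. Let $\nu_\ell^v$ be the law of $z\sm\{(v,u)\}$, where $z\sim\nu_\ell$ and $u$ is a uniform free column of layer $\ell$.

\begin{lemma}\label{lem:remove}
If $\theta=\theta_\ell(v)$, then $\|\nu_\ell^v-\nu_\ell\|_1\le\theta+\sqrt{\theta+2/N}$.
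\end{lemma}
\begin{proof}
Let $\chi_u(z)=1-2z_{(v,u)}$ if $(v,u)\in Y$, and let $\chi_u=0$ otherwise. Removing a fixed pair $e=(v,u)\in Y$ gives the law $z\mapsto\mathbf 1[z_e=0]\,(\nu_\ell(z)+\nu_\ell(z\oplus e))$. This is within $\ell_1$ distance $\theta_e$ of $(1+\chi_u)\nu_\ell$. The same conclusion is trivial for $e\notin Y$. Averaging over $u$,
\[
 \|\nu_\ell^v-\nu_\ell\|_1\le\theta+\E_{z\sim\nu_\ell}\bigl|\E_u[\chi_u(z)]\bigr| .
\]
For $u\ne u'$, flipping the coordinate $(v,u)$ negates $\chi_u\chi_{u'}$, so $|\E_z[\chi_u\chi_{u'}]|\le\theta_{(v,u)}$. Hence $\E_z[(\E_u\chi_u)^2]\le\theta+2/N$, and Cauchy--Schwarz gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
The tuple $(\cN,T,M',\pi,v_1,\ldots,v_\Delta)$ has the same law in the Yes and No cases. Condition on a value that satisfies the conclusion of Lemma~\ref{lem:unwatched}. By Lemma~\ref{lem:remove}, for large $L$ the laws $\nu_\ell$ and $\nu_\ell^{v_i}$ have total variation distance at most $1/L$, for all $i$ and $\ell$.

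Change the slots from Yes to No one at a time. Consider slot $i$, and let $M(i)$ be the set of pairs it contributes. Removing the pairs of the other slots is an independent post-processing, so it suffices to compare the two laws of $y\sm M(i)$.

Given the pattern $b_i$, the layers of $y\sm M(i)$ are independent. Layer $\ell$ has law $\nu_\ell$ if $b_{i\ell}=0$ and law $\nu_\ell^{v_i}$ if $b_{i\ell}=1$. These two laws have a common part of mass $1-1/L$. So $y\sm M(i)$ can be generated by a procedure that looks at each bit of $b_i$ independently with probability $1/L$, and otherwise samples that layer from the common part. By Lemma~\ref{lem:patterns}, the Yes and No laws agree unless it looks at more than $J$ bits. That happens with probability at most
\[
 \binom L{J+1}L^{-(J+1)}\le\frac1{(J+1)!}\le\frac1n .
\]

Summing over the slots and adding the errors from~\eqref{eq:decoy} and Lemma~\ref{lem:unwatched}, the Yes and No views have total variation distance at most $\Delta/n+O(L^{-1/2})=o(1)$. By (P3), the same holds for the outputs, whose distance must be at least $1/4$. Hence~\eqref{eq:small} is false, and the theorem follows.
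\end{proof}

\subsection*{AI Disclosure}
The results and text of this paper were produced by an AI system.

\end{document}
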